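# Cold atoms at unitarity and rigorous bounds on the shell structure of a trapped Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shell effects in the ground state energy $E(N)$ of trapped spin-1/2 fermions with contact attraction, without any hypothesis of exclusion statistics or superfluidity. The interaction is regularized on a lattice of $n$ sites. For every attraction up to and including unitarity, we prove that the shell correction energy is at most of order $\hbar\omega N^{2/3}\ln n$. This is the size predicted by semiclassical theory, up to the logarithm. In the zero-range limit we prove the sharp bound $0\le E(N+2)+E(N-2)-2E(N)\le2\hbar\omega$ for every even $N$. The results are compared with the semiclassical theory for Haldane–Wu statistics and with published simulations.

---

A two-component Fermi gas is at unitarity when its scattering length is infinite and the range of the forces is negligible. In a harmonic trap its energy is expected to be a smooth term of order $N^{4/3}$, possibly accompanied by oscillations inherited from the oscillator shells. Roccia [1] modelled the gas by free particles obeying Haldane–Wu fractional exclusion statistics (FES). He obtained a shell correction of order $N^{2/3}$, and left open whether the interacting gas has such a term.

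Later work has been mostly numerical or based on effective theories. Large-$N$ expansions start from a superfluid state and give a smooth energy [2, 3]. Monte Carlo calculations find that shells are washed out near unitarity [4]. On the rigorous side, Goto [5] has proved stability and the existence of the thermodynamic limit. Tasaki and Watanabe [6] bound charge gaps, but assume off-diagonal long-range order. To our knowledge, no estimate on the scale $N^{2/3}$ has been proved for the interacting gas. Thomas–Fermi asymptotics cannot supply one unless their remainder is already that small.

In this communication we bound the shell structure directly, without computing the smooth energy. We use Lieb's spin-reflection positivity [7], real stable polynomials [8, 9], and the averaging over rank-one matrices of Marcus, Spielman and Srivastava [10]. A related Lee–Yang theorem for the attractive Hubbard model appears in [11], and Lee–Yang properties are used to bound spectral gaps in [12]. Our trial states follow the ideas of Lieb, Schultz and Mattis [13] and Kohn [14]. The new step is a comparison at finite amplitude. It shows that centre-of-mass motion forces about $N^{2/3}$ pair addition energies per oscillator quantum to lie near the chemical potential.

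We set $\hbar=m=\omega=1$. The particles move on the periodic lattice $(b\mathbb Z/L\mathbb Z)^3$, with $n=(L/b)^3$ sites and coordinates in $[-L/2,L/2)$. The Hamiltonian is

$$H=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}-U\sum_x n_{x\uparrow}n_{x\downarrow},\qquad h=-\tfrac12\Delta_b+V,\qquad U\ge0. \tag{1}$$

Unitarity corresponds to $U=U_c$, the largest coupling for which $-\Delta_b-U|0\rangle\langle0|\ge0$ on the infinite lattice. With $\mathbf e$ the unit vector along the first axis, we assume for a fixed $\kappa\in(0,1]$ that

$$\kappa|x|^2\le V(x)\le|x|^2/\kappa,\qquad V(x+b\mathbf e)+V(x-b\mathbf e)-2V(x)\le b^2. \tag{2}$$

This includes isotropic and anisotropic oscillators. For even $N$, let $E(N)$ be the ground state energy with $N/2$ particles of each spin, and put

$$D_j(N)=E(N+2j)+E(N-2j)-2E(N).$$

**Theorem 1.** *There is a constant $C$, depending only on $\kappa$, with the following property. If $0\le U\le U_c$, $N$ is even, $b\le N^{-1/6}/C$, $L\ge CN^{1/6}$ and $1\le j\le N/4$, then*

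$$0\le D_j(N)\le C\left(j\ln n+j^2N^{-2/3}\right). \tag{3}$$

The conditions on $b$ and $L$ say that the filling is low and that the box contains the cloud. The last term of (3) has the size of the Thomas–Fermi curvature.

To define the shell correction, take a local average $\widetilde E(N)=\sum_jp_jE(N+2j)$ over a fixed number of shells. That is, $p_j=p_{-j}$, $\sum p_j=1$, $\sum|p_j|=O(1)$ and $|j|=O(N^{2/3})$. Then $\delta E=E-\widetilde E=-\sum_{j\ge1}p_jD_j$, and (3) gives

$$|\delta E(N)|=O(N^{2/3}\ln n). \tag{4}$$

Here $\ln n=O(\ln N)$ whenever $L/b$ is bounded by a power of $N$. For $j=1$ the logarithm can be removed.

**Theorem 2.** *For every $U\ge0$, $b>0$ and even $N\ge2$, one has $D_1(N)\ge0$ and*

$$\limsup_{L\to\infty}D_1(N)\le2+Nb^2.$$

*Hence $0\le D_1(N)\le2\hbar\omega$ in any zero-range limit ($L\to\infty$, then $b\to0$) in which the energies converge.*

We first develop the formalism for an arbitrary real potential. Write $e_k=E(2k)$, and let $\mu_k=e_k-e_{k-1}$ be the pair addition energies. Let $\hat k$ be the number of pairs.

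Following [7], we regard a spin-balanced state as a number-conserving matrix $W$ on the spinless Fock space, with $\langle W,W'\rangle=\operatorname{Tr}W^\dagger W'$. For a real $n\times n$ matrix $G$, let $\Gamma(G)=\bigoplus_k\wedge^kG$, and define

$$[G]W=\Gamma(G)W\Gamma(G)^T,\qquad PW=\sum_xc_xWc_x^\dagger.$$

Thus $[G]$ applies $G$ to every particle. The operator $P$ removes a pair, and $\|P\|\le n$.

Choose independent variables $\sigma_{lx}=\pm(e^{\eta U}-1)^{1/2}$ with equally likely signs, and denote their average by a bar. Since $e^{\eta Un_\uparrow n_\downarrow}=\overline{(1+\sigma n_\uparrow)(1+\sigma n_\downarrow)}$, the Trotter formula reads

$$e^{-t(H-\mu\hat k)}=\lim_{\eta\to0}\overline{[M]},\qquad M=\prod_{l=1}^{t/\eta}(1+\operatorname{diag}\sigma_{l})\,e^{-\eta(h-\mu/2)}. \tag{5}$$

The maps $[G]$, $P$, $P^\dagger$ and $e^{-tH}$ all preserve positive semidefinite matrices. Each sector therefore has a positive semidefinite ground state, whose overlap with $\Gamma(1)$ is its nonzero trace.

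A real polynomial is *stable* if it does not vanish when all its variables have positive imaginary part. We use two standard facts [8, 9]:

- If the $B_i$ are positive semidefinite, then $\det\sum_iz_iB_i$ is stable or identically zero.
- This alternative is preserved by differentiation, and by giving a variable a real value.

At a real point where a stable polynomial $p(z,z')$ is positive, it obeys the Rayleigh inequality

$$\partial_z\partial_{z'}\ln p\le0. \tag{6}$$

Indeed, for $\operatorname{Im}z>0$ the zeros in $z'$ lie in the closed lower half-plane. So for real $z'$ the function $\partial_{z'}\ln p$ has nonpositive imaginary part when $\operatorname{Im}z>0$, and it is real when $z$ is real. This gives (6).

**Lemma 1.** *Let $M_1,\dots,M_r$ be independent products as in (5). For a quadratic form $\mathcal Q$ on $\mathbb R^{2rn}$, let $\mathcal D(\mathcal Q)$ be the averaged determinant of the form*

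$$(u_1,\dots,u_r)\mapsto\mathcal Q(u_1,M_1u_1,\dots,u_r,M_ru_r).$$

*If the $\mathcal Q_i$ are positive semidefinite, then $\mathcal D(\sum_iz_i\mathcal Q_i)$ is stable or zero.*

*Proof.* For each product, treat all the intermediate vectors $u^{(0)},u^{(1)},\dots$ as independent variables, and let $\mathcal Q$ act on the first and the last. Introduce the linear forms

$$r_\nu=u^{(l)}(x)-(1+\sigma_{lx})\big(e^{-\eta(h-\mu/2)}u^{(l-1)}\big)(x),$$

where $\nu$ labels the product, the step $l$ and the site $x$. The change of variables to the initial vectors and the $r_\nu$ is triangular with unit diagonal. Hence the determinant to be averaged is the coefficient of $\prod_\nu y_\nu$ in $\det(\mathcal Q+\sum_\nu y_\nu r_\nu^2)$.

This coefficient is linear in each form $r_\nu^2$, and these forms are independent random variables. Therefore

$$\mathcal D(\mathcal Q)=\Big(\prod_\nu\partial_{y_\nu}\Big)\det\Big(\mathcal Q+\sum_\nu y_\nu\overline{r_\nu^2}\Big)\Big|_{y=0}.$$

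Each $\overline{r_\nu^2}$ is positive semidefinite, so the two facts above apply. ∎

In particular, $\overline{\det(1+zM^TM)}$ has only real zeros. By Newton's inequalities its coefficients are log-concave, and this persists as $\eta\to0$. For $\mu=0$ the limiting coefficient of $z^k$ is $\langle\wedge^k1,e^{-tH}\wedge^k1\rangle$, whose logarithm is $-te_k+O(1)$ as $t\to\infty$. Hence $e_k$ is convex:

$$\mu_1\le\mu_2\le\cdots. \tag{7}$$

This proves the lower bounds in both theorems. It also gives the grand potential as

$$\Omega(\mu)=\min_k(e_k-\mu k)=-\sum_k(\mu-\mu_k)_+ .$$

Now fix $\mu$ different from every $\mu_k$, so that the minimum is attained at a single $k_0$. Let $\Psi$ be the normalized projection of $\Gamma(1)$ onto the ground space of $H-\mu\hat k$. It is positive semidefinite and contains $k_0$ pairs. For $t,\varepsilon>0$ and invertible real $G,G'$, define

$$T=e^{-t(H-\mu\hat k-\Omega(\mu))},\qquad \Xi_G=e^{\varepsilon P^\dagger}[G]e^{\varepsilon P}\Psi,$$

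$$Z(G,G')=\langle\Xi_{G'},T\Xi_G\rangle,\qquad A(z)=\langle\Xi_1,z^{\hat k-k_0}T\Xi_1\rangle.$$

Since $\Xi_G-[G]\Psi$ is positive semidefinite,

$$Z(G,G)\ge\langle[G]\Psi,T[G]\Psi\rangle,\qquad A(1)=Z(1,1)\ge1. \tag{8}$$

The next lemma says that the gas can remember a one-body deformation for a time $t$ only if its pair number can fluctuate over that time.

**Lemma 2.** *If $\rho\ge2+2\|G-1\|^2/\varepsilon^2$, then*

$$X(G):=\ln\frac{Z(G,G)Z(1,1)}{Z(G,1)^2}\le2\ln\frac{A(\rho^2)A(\rho^{-2})}{A(1)^2}. \tag{9}$$

*Proof.* Diagonalizing a real positive semidefinite matrix $K$ gives

$$e^{\alpha P^\dagger}\Gamma(K)=\Gamma(K+\alpha),\qquad e^{\delta P}\Gamma(K)=\det(1+\delta K)\,\Gamma\big(K(1+\delta K)^{-1}\big).$$

Also $[G]\Gamma(K)=\Gamma(GKG^T)$ and $\langle\Gamma(1),\Gamma(K)\rangle=\det(1+K)$.

Associate with $a\Gamma(K)$, for $a>0$, the centred Gaussian measure on $\mathbb R^n$ of covariance $K$ and total mass $a^{-1/2}$. The four operations then become, in order:

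- convolution with a Gaussian of variance $\alpha$;
- multiplication by $e^{-\delta|v|^2/2}$;
- push-forward by $G$;
- integration against $e^{-|v|^2/2}$, which gives the scalar product to the power $-1/2$.

To $S=e^{\alpha P^\dagger}[G]e^{\delta P}$, with $\alpha,\delta>0$, attach the positive definite form

$$Q(v,u)=\delta|v|^2+\alpha^{-1}|u-Gv|^2.$$

For two such operators $S$ and $S'$, Gaussian integration yields

$$\langle\Gamma(1),[M_3]S'[M_2]S[M_1]\Gamma(1)\rangle=(\alpha\alpha')^n\det\mathcal F, \tag{10}$$

$$\mathcal F=|u_1|^2+Q(M_1u_1,u_2)+Q'(M_2u_2,u_3)+|M_3u_3|^2 .$$

For arbitrary positive definite $Q,Q'$, put $\phi(Q,Q')=\ln\overline{\det\mathcal F}$ and

$$J(Q_a,Q_b;Q_a',Q_b')=\phi(Q_a,Q_b')+\phi(Q_b,Q_a')-\phi(Q_a,Q_a')-\phi(Q_b,Q_b').$$

This quantity is additive under subdivision of either pair of arguments. If $Q_a\le Q_b$ and $Q_a'\le Q_b'$, then $J\ge0$. This follows from Lemma 1 by integrating (6) along the two segments. Thus $J$ increases when either ordered interval is enlarged.

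Let $Q_G$ be the form with $\alpha=\delta=\varepsilon$, and put $Q_\pm=\rho^{\pm1}Q_1$. We have

$$|u-Gv|^2\le2|u-v|^2+2\|G-1\|^2|v|^2,$$

and the same inequality with $u-Gv$ and $u-v$ exchanged. Hence $Q_G$ and $Q_{G^T}$, like $Q_1$, lie between $Q_-$ and $Q_+$. Expand by additivity about $Q_-$ and drop the two nonpositive terms:

$$\begin{aligned}-J(Q_1,Q_G;Q_1,Q_{G^T})&\le J(Q_-,Q_G;Q_-,Q_1)+J(Q_-,Q_1;Q_-,Q_{G^T})\\&\le2J(Q_-,Q_+;Q_-,Q_+).\end{aligned} \tag{11}$$

Let $M_2$ correspond to the time $t$. Take $\eta\to0$, and then send the times of $M_1$ and $M_3$ to infinity. Up to factors that cancel in $J$, the average of (10) tends to $\langle\Psi,S'TS\Psi\rangle$. The left side of (11) therefore tends to $X(G)$.

Multiplying $Q$ by $\lambda$ replaces $(\alpha,\delta)$ by $(\alpha/\lambda,\lambda\delta)$, and hence $S$ by $\lambda^{-\hat k}S\lambda^{\hat k}$. So the pair $(\lambda Q_1,\lambda'Q_1)$ gives the amplitude $A(\lambda'/\lambda)$. The right side of (11) thus tends to that of (9). ∎

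We now turn to a trap satisfying (2), and collect three estimates.

*Tilts.* Let $q$ be a real function of $x_1$ with Lipschitz constant $\zeta\le1/b$. In the Hermitian part of $e^{-q}he^{q}$, each hopping amplitude along the first axis is multiplied by a factor between $1$ and $\cosh\zeta b$. This changes $h$ by at most $b^{-2}(\cosh\zeta b-1)\le\zeta^2$ in norm. Hence

$$\operatorname{Re}\big([e^{-q}]H[e^{q}]\big)\ge H-2\zeta^2\hat k. \tag{12}$$

The vector $[e^q]\Psi$ is an eigenvector of $[e^q]H[e^{-q}]$ with eigenvalue $e_{k_0}$. Applying (12) to $-q$ shows that, once normalized, it has mean excitation energy at most $2k_0\zeta^2$.

*Translations.* Let $\tau$ be the translation by $d\mathbf e$, with $d$ a multiple of $b$. By (2), the second difference of $V$ with step $d$ is at most $d^2$. The other terms of $H$ are translation invariant, so

$$[\tau]^{-1}H[\tau]+[\tau]H[\tau]^{-1}\le2H+2d^2\hat k. \tag{13}$$

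*A priori bounds.* Let $e_k^0$ denote the energies for $V=0$. Under the hypotheses of Theorem 1 with $C$ large, there is $C_1=C_1(\kappa)\ge1$ such that

$$-C_1k\le e_k^0\le e_k\le C_1kN^{1/3}\qquad(k\le2N). \tag{14}$$

For the upper bound, fill the lowest Dirichlet orbitals of a central cube of side about $N^{1/6}$, and drop the attraction.

For the lower bound, (7) gives $e_k^0\ge ke_1^0$. By the Perron–Frobenius theorem, $e_1^0$ is the lowest eigenvalue of $-\Delta_b-U|0\rangle\langle0|$ on the torus. Localize with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near the origin, $\chi_1$ is supported in $|x|<L/4$, and both functions have gradients $O(1/L)$. Both localized energies are nonnegative because $U\le U_c$, and the localization error is $O(L^{-2})$. This proves (14).

These estimates give a lower bound on the density of pair addition energies.

**Proposition.** *Assume the hypotheses of Theorem 1, and suppose that $\ell:=\ln n\le N^{1/3}$. Put*

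$$R^2=4(C_1+1)N^{1/3}/\kappa,\qquad w=288\,\ell.$$

*If $\mu$ differs from every $\mu_k$ and $N':=2k_0$ lies in $[N/2,3N/2]$, then*

$$\mathcal K:=\sum_k\big(w-|\mu_k-\mu|\big)_+\ge\frac{N'\ell^2}{2R^2}-96. \tag{15}$$

*Proof.* The function

$$\theta(u)=\Omega(\mu)-\Omega(\mu+u)-k_0u$$

is convex and nonnegative, vanishes at $0$, and satisfies $\theta(w)+\theta(-w)=\mathcal K$.

Take $C$ large enough that $L\ge8R$ and $b\le1/R$. Set

$$t=\tfrac1{16},\qquad s=\frac{\ell}{2R},\qquad\varepsilon=n^{-3},\qquad\rho=n^9,$$

so that $\rho^2=e^{tw}$. Since $2\le\ell\le N^{1/3}\le R^2$, we have

$$b\le s,\qquad2sb\le1,\qquad2s\le R,\qquad4s^2\le\ell.$$

Choose a multiple $d$ of $b$ in $[s,2s]$, and let $\tau$ be the translation by $d\mathbf e$. Define the 1-Lipschitz function

$$f(x)=\begin{cases}x_1,&|x_1|\le2R,\\ \operatorname{sgn}(x_1)\,(4R-|x_1|)_+,&|x_1|>2R,\end{cases} \tag{16}$$

and put $y(x)=f(x+d\mathbf e)-f(x)$. Then $y$ is 2-Lipschitz, $|y|\le d$, and $y=d$ for $|x_1|\le R$.

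The matrices $e^{\pm sf}$ and $e^{\pm sy}$ have norm at most $n$. After conjugation by $[e^{\pm sf}]$ or $[e^{\pm sy}]$, the operators $P$ and $P^\dagger$ therefore have norm at most $n^3$. The conjugates of $e^{\varepsilon P}$ and $e^{\varepsilon P^\dagger}$ then have norm at most $e$.

We apply Lemma 2 to $G=\tau e^{sf}$. This is allowed because $\|G-1\|\le n+1$. Write $B=[e^{sf}]$.

(i) *Upper bound on $X$.* We have $\|\Xi_1\|\le e^2$, and so $A(e^{tu})\le e^{4+t\theta(u)}$. Together with (8) and (9), this gives

$$X(G)\le16+2t\mathcal K. \tag{17}$$

(ii) *Lower bound on $Z(G,G)$.* The normalized state $B\Psi$ has mean excitation energy at most $N's^2$. Its two translates $[\tau]^{\pm1}B\Psi$ have nonnegative excitation energies, whose sum is at most $N'(2s^2+d^2)$ by (13). Then (8) and Jensen's inequality give

$$\ln Z(G,G)\ge2\ln\|B\Psi\|-tN'(2s^2+d^2). \tag{18}$$

(iii) *Upper bound on $Z(G,1)$.* Write

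$$Z(G,1)=\langle B\Xi_1,(B^{-1}TB)B^{-1}\Xi_G\rangle.$$

Because $e^{-sf}G=\tau e^{-sy}$, the bounds on the conjugated exponentials give

$$\|B\Xi_1\|\le e^2\|B\Psi\|,\qquad\|B^{-1}\Xi_G\|\le e^2\|e^{-sY}\Psi\|,$$

where $Y$ is the sum of $y$ over all particles. By (12), and since $2s^2\le w$,

$$\ln\|B^{-1}TB\|\le t\big(\Omega(\mu)-\Omega(\mu+2s^2)\big)=t\big(N's^2+\theta(2s^2)\big)\le t(N's^2+\mathcal K).$$

It remains to estimate $\|e^{-sY}\Psi\|$. For $0\le\vartheta\le1$, the normalized state $e^{-\vartheta sY}\Psi$ has mean excitation energy at most $4N's^2$. By (14), its potential energy is at most

$$e_{k_0}+4N's^2-e_{k_0}^0\le(C_1+1)N'N^{1/3}=\kappa R^2N'/4.$$

On average, therefore, at most $N'/4$ particles have $|x_1|>R$. It follows that $\langle Y\rangle_\vartheta\ge dN'/2$ in this state, and

$$\ln\|e^{-sY}\Psi\|=-s\int_0^1\langle Y\rangle_\vartheta\,d\vartheta\le-sdN'/2.$$

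Collecting these estimates,

$$\ln Z(G,1)^2\le8+2\ln\|B\Psi\|+2t(N's^2+\mathcal K)-sdN'. \tag{19}$$

The unknown norm $\|B\Psi\|$ cancels between (18) and (19). Using $Z(1,1)\ge1$ and $s\le d\le2s$, we obtain

$$X(G)\ge(1-8t)N's^2-2t\mathcal K-8.$$

Comparison with (17) at $t=1/16$ gives $\mathcal K\ge2N's^2-96$, which is (15). ∎

*Proof of Theorem 1.* Put $k=N/2$ and $I=(\mu_{k-j+1},\mu_{k+j})$. By (7),

$$D_j(N)=\sum_{i=1}^j(\mu_{k+i}-\mu_{k+1-i})\le j|I|.$$

From (7) and (14) we have $\mu_1\ge-C_1$, and $\mu_i\le(e_{2i}-e_i)/i\le3C_1N^{1/3}$ for $i\le N$. Thus $|I|\le4C_1N^{1/3}$. This proves (3) when $\ell>N^{1/3}$, and when $N$ is below any fixed constant.

In the remaining case, the Proposition applies to every $\mu\in I$ distinct from the $\mu_i$. The window $(\mu-w,\mu+w)$ then contains at least $\mathcal K/w\ge c\,\ell N^{2/3}$ addition energies, with $c=c(\kappa)>0$.

The interval $I$ contains at least $|I|/(2w)-1$ disjoint windows of this kind. It contains at most $2j$ addition energies. Therefore

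$$|I|\le576\,\ell+1152\,c^{-1}jN^{-2/3},$$

and (3) follows. ∎

*Proof of Theorem 2.* Put $k=N/2$ and $\gamma=D_1(N)/2$, and suppose that $\gamma>0$. Choose $\mu=(\mu_k+\mu_{k+1})/2$. By (7), every sector other than $k$ lies at least $\gamma$ above $\Omega(\mu)$. For fixed $G$ and $\varepsilon$, the right side of (9) is therefore $O(e^{-t\gamma})$ as $t\to\infty$.

Let $\Psi'\perp\Psi$ be a normalized eigenvector in sector $k$ with excitation energy $\gamma'<\gamma$. We claim that $\langle\Psi',[G]\Psi\rangle=0$ for every invertible real $G$. Otherwise, for small $\varepsilon$, the number

$$a=\langle\Psi,\Xi_1\rangle\langle\Psi',\Xi_G\rangle-\langle\Psi',\Xi_1\rangle\langle\Psi,\Xi_G\rangle$$

would be nonzero. Lagrange's identity in an eigenbasis of $T$ gives

$$Z(G,G)Z(1,1)-Z(G,1)^2\ge|a|^2e^{-t\gamma'}.$$

Since $Z(G,1)$ is bounded in $t$, this contradicts (9) for large $t$. The claim follows.

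Now let $\tau$ be the translation by $b\mathbf e$. Take $f$ from (16) with $R=L/8$, and let $F$ be the sum of $f$ over all particles. The claim applies to $[\tau]^{\pm1}\Psi$. It also applies to $F\Psi$, by differentiating $[e^{sf}]\Psi$ at $s=0$. So the components of these vectors orthogonal to $\Psi$ have excitation energy at least $\gamma$.

The sum rule $\frac12\langle[F,[H,F]]\rangle\le N/2$ and inequality (13) now give

$$\sigma_F^2:=\langle F^2\rangle-\langle F\rangle^2\le\frac N{2\gamma},\qquad\sigma_\tau^2:=1-|\langle[\tau]\rangle|^2\le\frac{Nb^2}{2\gamma}.$$

We have $F[\tau]-[\tau]F=[\tau]Y$, where $Y$ is the sum of $f(x+b\mathbf e)-f(x)$ over all particles. By the Cauchy–Schwarz inequality,

$$|\langle[\tau]Y\rangle|\le2\sigma_F\sigma_\tau\le Nb/\gamma.$$

At fixed $b$, $U$ and $N$, the potential energy is at most $e_k+Uk$, which stays bounded as $L\to\infty$. The probability of finding a particle with $|x_1|>L/8$ thus tends to zero, and so $\|(Y-Nb)\Psi\|\to0$. Consequently $(1-\sigma_\tau^2)^{1/2}\le\gamma^{-1}+o(1)$.

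Along any sequence with $\gamma\ge1$, we obtain

$$1\le\frac{Nb^2}{2\gamma}+\frac1{\gamma^2}+o(1)\le\frac{1+Nb^2/2}{\gamma}+o(1).$$

Hence $\limsup\gamma\le1+Nb^2/2$. ∎

We now compare these bounds with known results for the isotropic oscillator. For the ideal gas in the continuum, $E(N)$ is piecewise linear, and its slope increases by $\hbar\omega$ at each shell closure. At a closure $D_j=2j\hbar\omega$, as long as $2j$ does not exceed the size of the adjacent shells, which is of order $N^{2/3}$. The constant in Theorem 2 is therefore optimal. In the range of couplings covered, (3) and (4) are optimal up to the logarithm.

The semiclassical FES shell correction of [1], with occupancy factor $g$ and $\nu=(3gN)^{1/3}$, is

$$\delta E_{\rm FES}=\frac{(3N)^{2/3}}{2\pi^2g^{1/3}}\sum_{k\ge1}\frac{(-1)^k}{k^2}\cos2\pi k\nu=\frac{(3N)^{2/3}}{g^{1/3}}\Big(\frac{\tilde\nu^2}2-\frac1{24}\Big),$$

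where $\tilde\nu$ is $\nu$ minus the nearest integer. By (4), the true shell correction cannot exceed this amplitude by more than a factor $O(\ln n)$.

The shape of the FES formula, however, is excluded. Its slope in $N$ drops by $\hbar\omega$ at each half-integer $\nu$. At the nearest even $N$ this gives $D_1\le-\hbar\omega+o(1)$, contrary to Theorem 2. No choice of $g$ makes it reproduce the even-$N$ energies at large $N$.

The Monte Carlo study [4] reports two-particle shell gaps $D_1$ fluctuating around $0.25\,\hbar\omega$ near unitarity, and not exceeding $0.5\,\hbar\omega$. This is consistent with Theorem 2.

In conclusion, we have bounded the shell structure of the interacting gas on the scale where semiclassical theory places it. Up to unitarity, the shell correction energy is $O(N^{2/3}\ln n)$. In the zero-range limit, no two-particle shell gap exceeds that of the ideal gas. We have not proved that shell effects vanish at unitarity, as simulations suggest. The logarithm in Theorem 1 depends on the lattice, so only Theorem 2 survives $b\to0$ at fixed $N$. Removing it, and treating odd $N$ and the density oscillations, remain open here.
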